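\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{latexsym}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill\mbox{$\Box$}\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tr}{{\rm tr}}

\title{Empty triangles and a discrete Brunn--Minkowski inequality in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Throughout, $A$ and $B$ are finite subsets of $\R^2$, and $|A|$ is the number of elements of $A$. Square brackets denote convex hulls, and a set is \emph{two dimensional} if no line contains it. Let $\Lambda(A)$ be the additive group generated by $A-A$. We call $A$ \emph{saturated} if $A=[A]\cap(a+\Lambda(A))$ for $a\in A$. A \emph{triangulation of $A$} is a triangulation of $[A]$ whose vertex set is exactly $A$.

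Two classical inequalities bound the size of a sum from below. Nonempty finite sets of real numbers satisfy $|X+Y|\geq |X|+|Y|-1$ (see Freiman \cite{Fre73}), and by the Brunn--Minkowski inequality the $d$th root of the volume is superadditive on nonempty compact subsets of $\R^d$. Versions of the latter that count points are due, among others, to Gardner, Gronchi \cite{GaG01}, Green, Tao \cite{GrT06}, Grynkiewicz, Serra \cite{GrS10} and van Hintum, Keevash, Tiba \cite{HKT}. They need correction terms or extra hypotheses.

In the plane one can count triangles instead. If $A$ is two dimensional and has $\Delta_A$ points on $\partial[A]$, then each of its triangulations consists of
\begin{equation}
\label{euler}
\tr(A)=2|A|-\Delta_A-2
\end{equation}
triangles. The following conjecture of Matolcsi and Ruzsa is recorded in B\"or\"oczky, Hoffman \cite{BoH15}.

\begin{conj}
\label{conj}
Any two finite two dimensional sets $A,B\subset\R^2$ satisfy
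\begin{equation}
\label{BM}
\tr(A+B)^{\frac12}\geq \tr(A)^{\frac12}+\tr(B)^{\frac12}.
\end{equation}
\end{conj}

B\"or\"oczky, Matolcsi, Ruzsa, Santos and Serra \cite{BMRSS} established four cases of it. Our main purpose is to give a simple proof of the first, including its description of the extremal sets. We also give short proofs of the other three. All four statements are theirs, and we do not settle the conjecture in general.

\begin{theo}
\label{same}
Inequality \eqref{BM} is valid for finite two dimensional sets with $[A]=[B]$. For such sets it is an equality exactly when $A=B$ and one of the following holds:
\begin{description}
\item{(a)} $A$ is saturated;
\item{(b)} $A$ consists of an arithmetic progression $z_1,\ldots,z_{k-2}$, where $k\geq4$, and two more points $z_{k-1},z_k$, and the triangle $[z_{k-2},z_{k-1},z_k]$ has $z_1,\ldots,z_{k-3}$ in its interior.
\end{description}
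\end{theo}

The difficulty lies in the equality case. In \cite{BMRSS} it is treated by induction on $|A|$, going through the possible shapes of the set left after deleting a vertex and the possible positions of that vertex. We replace this by a comparison of areas. If all empty triangles of an extremal set have the same area, then the set is saturated. If two of them differ, then the set lies on three rays with a common endpoint, and (b) follows. Two ingredients are taken from \cite{BMRSS}, and proved again here: translating the points in a triangle by its vertices (compare Matolcsi, Ruzsa \cite{MaR}), and the observation that the empty convex quadrangles of an extremal set are parallelograms.

The second case follows quickly from the first.

\begin{theo}
\label{extra}
Inequality \eqref{BM} is valid if $A$ is finite and two dimensional, and $B$ arises from $A$ by adding one point.
\end{theo}

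The last two cases concern a stronger statement. Given triangulations $T_A$ of $A$ and $T_B$ of $B$, a \emph{mixed subdivision} is a polygonal subdivision $M$ of $[A+B]$ in which every cell is given as a sum $F+G$ of faces of $T_A$ and $T_B$ with $\dim(F+G)=\dim F+\dim G$, and every triangle of $T_A$ or $T_B$ occurs as a summand exactly once. Let $M_{11}$ be the set of its parallelograms. Since $\tr(A+B)\geq\tr(A)+\tr(B)+2|M_{11}|$, the following conjecture from \cite{BMRSS} implies Conjecture~\ref{conj}.

\begin{conj}
\label{mixed}
Any two finite two dimensional sets $A,B\subset\R^2$ have triangulations that admit a mixed subdivision $M$ with $|M_{11}|^2\geq\tr(A)\,\tr(B)$.
\end{conj}

\begin{theo}
\label{triangle}
Conjecture~\ref{mixed} is true when $B$ has three points.
\end{theo}

\begin{theo}
\label{convex}
Conjecture~\ref{mixed} is true when $A\subset\partial[A]$ and $B\subset\partial[B]$.
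\end{theo}

Under the hypothesis of Theorem~\ref{convex}, inequality \eqref{BM} goes back to \cite{BoH15}. The subdivisions in \cite{BMRSS} are constructed explicitly. We obtain them by inserting points one at a time, using the Cayley trick (see Huber, Rambau, Santos \cite{HRS00}). This tool is not needed for Theorems~\ref{same} and~\ref{extra}.

\section{Proof of Theorem~\ref{same}}

Let $X$ be finite and two dimensional. Adding up all angles in a triangulation shows that $\pi\cdot\tr(X)$ is the sum, over $x\in X$, of the angle of $[X]$ at $x$. Here the angle is $\pi$ inside a side and $2\pi$ in the interior. This has two immediate consequences.
\begin{description}
\item{(T1)} Among sets with a given convex hull, $\tr$ increases strictly with the set, and $\tr(X)+\tr(Y)=\tr(X\cup Y)+\tr(X\cap Y)$.
\item{(T2)} If convex polygons $P_i$ have disjoint interiors and vertices in $X$, then $\tr(X)\geq\sum_i\tr(X\cap P_i)$, with equality if they cover $[X]$.
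\end{description}
A convex polygon is \emph{empty} if the points of $A$ in it are precisely its vertices. Every empty triangle belongs to some triangulation of $A$.

\begin{lemma}
\label{ineq}
If $[A]=[B]$, then \eqref{BM} holds. It is an equality if and only if $A=B$ and
\begin{equation}
\label{E}
(A+A)\cap 2t=V+V\quad\mbox{for every empty triangle $t$ with vertex set $V$.}
\end{equation}
\end{lemma}

\proof The sets $C=A\cap B$ and $D=A\cup B$ have convex hull $[A]$, and $C+D\subset A+B$. Triangulate $C$. For each triangle $t$, cut $2t$ into four triangles at the midpoints of its sides. Three of them are the translates $v+t$ by the vertices $v$ of $t$, and $v+(D\cap t)\subset A+B$. By (T1) and (T2),
\begin{align*}
\tr(A+B)&\geq\sum_t\big(3\,\tr(D\cap t)+1\big)=3\,\tr(D)+\tr(C)\\
&\geq 2\,\tr(D)+2\,\tr(C)=2\,\tr(A)+2\,\tr(B)
\geq\big(\tr(A)^{\frac12}+\tr(B)^{\frac12}\big)^2.
\end{align*}
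Equality forces $C=D$, that is, $A=B$. For any triangulation of $A$ we have $\tr(A+A)=\sum_t\tr((A+A)\cap2t)$. By (T1), each term is at least $\tr(V+V)=4$, with equality exactly when $(A+A)\cap 2t=V+V$. \qed

Sets of type (a) and (b) do give equality. In case (a) we may assume that $A=[A]\cap\Lambda$ for a group $\Lambda$. If $t$ is empty, then the four parts of $2t$ are translates of $t$ or $-t$ by elements of $\Lambda$. They meet $\Lambda$ only in their vertices, so \eqref{E} holds. In case (b), the progression has $2k-5$ sums with itself, so $|A+A|\leq(2k-5)+2(k-2)+3=4k-6$. As $\Delta_{A+A}\geq6$, formula \eqref{euler} gives $\tr(A+A)\leq 8k-20=4\,\tr(A)$.

For the converse, we assume \eqref{E} in the rest of this section.

\begin{lemma}
\label{cross}
Let $[u,v,p]$ and $[u,v,q]$ be empty triangles such that $[p,q]$ meets $[u,v]$. Then $p+q\in\{2u,u+v,2v\}$. In particular, $p$ and $q$ are equidistant from the line $uv$, and every empty quadrangle is a parallelogram.
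\end{lemma}

\proof The two triangles cover $[p,q]$, so its midpoint lies in one of them, say $[u,v,p]$. By \eqref{E}, $p+q$ is a sum of two elements of $\{u,v,p\}$. Neither is $p$, because $q\notin\{u,v,p\}$. For a quadrangle with diagonals $[u,v]$ and $[p,q]$, only $p+q=u+v$ is possible. \qed

Given a line $\ell$, call a point of $A\setminus\ell$ \emph{nearest} to $\ell$ if no point of $A$ on the same side of $\ell$ is closer to $\ell$. A nearest point forms an empty triangle with any two consecutive points of $A\cap\ell$. The converse is also true.

\begin{lemma}
\label{near}
If $u,v$ are consecutive points of $A\cap\ell$ and $w\in A\setminus\ell$, then $[u,v,w]$ contains a point nearest to $\ell$.
\end{lemma}

\proof The triangle contains an empty triangle with side $[u,v]$. So it suffices to show that empty triangles $[u,v,p]$ and $[u,v,q]$ on the same side of $\ell$ have equal heights. Take a counterexample for which $Q=[u,v,p,q]$ has least area. Since both triangles are empty, all four points are vertices of $Q$. As $Q$ is not a parallelogram, it contains further points of $A$ by Lemma~\ref{cross}. If $r$ is one of them closest to $\ell$, then $[u,v,r]$ is empty. Its height differs from that of $[u,v,p]$ or $[u,v,q]$, which gives a smaller counterexample. \qed

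\begin{lemma}
\label{unequal}
Let $[u,v,p]$ and $[u,v,q]$ be empty triangles of different areas, let $\ell$ be the line $uv$, and let $I=[A\cap\ell]$. Then $[p,q]$ crosses $\ell$ outside $I$, and $p$ and $q$ are the only points nearest to $\ell$.
\end{lemma}

\proof By Lemma~\ref{near}, both $p$ and $q$ are nearest to $\ell$. Their distances from $\ell$ differ, so they lie on opposite sides. Hence Lemma~\ref{cross}, applied to each pair of consecutive points of $A\cap\ell$, shows that $[p',q]$ misses $I$ for every nearest point $p'$ on the side of $p$.

Suppose that there is such a point $p'\neq p$, and choose it next to $p$. The points nearest to the line $pp'$ on the side of $q$ are those of $A\cap\ell$, so $[p,p',q]$ meets $I$ by Lemma~\ref{near}. The sides of this triangle miss $I$, so it contains $I$. Thus $[u,v]$ is shorter than $[p,p']$, and the empty quadrangle $[u,v,p,p']$ is not a parallelogram, a contradiction. The same argument applies to $q$. \qed

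We now deduce (a) or (b).

\medskip
\noindent{\bf Case 1 } All empty triangles have the same area.

Choose affine coordinates in which one of them has vertices $(0,0)$, $(1,0)$, $(0,1)$. Any triangle with vertices in $A$ splits into empty ones, so its area is a multiple of $\frac12$. For the triangles formed by $(0,0)$, a unit vector and a point of $A$, this says that $A\subset\Z^2$. Now $[A]$ is covered by lattice triangles of area $\frac12$ with vertices in $A$, and these contain no other lattice points. Thus $A=[A]\cap\Z^2$, which is (a).

\medskip
\noindent{\bf Case 2 } Not all empty triangles have the same area.

One of them has area different from ${\rm area}[A]/\tr(A)$, and a triangulation containing it has two adjacent triangles of different areas. Apply Lemma~\ref{unequal} to these. Let $o$ be the end of $I$ closer to the point $[p,q]\cap\ell$, and let $x$ be the next point of $A\cap\ell$. Then $o\in{\rm int}[x,p,q]$. Since $p$ and $q$ are the only nearest points, the triangles $[o,x,p]$, $[o,x,q]$ and $[o,p,q]$ are empty. The first two have different areas. After exchanging $p$ and $q$ if necessary, so do the first and the third. By Lemma~\ref{unequal} again, $x$ and $q$ are the only points nearest to the line $op$.

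Choose coordinates with $o=(0,0)$, $x=(1,0)$ and $p=(0,1)$, so that both coordinates of $q$ are negative. For $w=(w_1,w_2)\in A$, Lemma~\ref{near} applied to the two axes gives
$$
\begin{array}{lclcl}
w_2>0&\Longrightarrow&p\in[o,x,w]&\Longrightarrow&w_1\leq0,\\
w_2<0&\Longrightarrow&q\in[o,x,w]&\Longrightarrow&w_1<0,\\
w_1<0&\Longrightarrow&q\in[o,p,w]&\Longrightarrow&w_2<0.
\end{array}
$$
So either $w$ lies on a nonnegative half-axis, or both its coordinates are negative and $q\in[o,x,w]\cap[o,p,w]=[o,w]$. In other words, $A$ lies on the three rays from $o$ through $x$, $p$ and $q$.

If two of the rays each contained two points of $A\setminus\{o\}$, the first two points on each would span an empty quadrangle that is not a parallelogram. Hence two of the rays contain only one such point each. Let $r$ be one of these two points, and let $y,y',y''$ be any consecutive points of $A$ on the third ray. Lemma~\ref{cross}, applied to $[y',r,y]$ and $[y',r,y'']$, shows that $y'$ is the midpoint of $[y,y'']$. So the points on the third ray form an arithmetic progression starting at $z_1=o$. As $o\in{\rm int}[x,p,q]$, this is (b). \qed

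\section{Proof of Theorem~\ref{extra}}

Let $B=A\cup\{b\}$. If $b\in[A]$, then Theorem~\ref{same} applies. Otherwise we repeat the count of \cite{BMRSS} in terms of (T2). A \emph{boundary edge} of $A$ is a segment joining two consecutive points of $A$ along $\partial[A]$. If $k$ boundary edges $[y,z]$ are visible from $b$, then $\tr(B)=\tr(A)+k$. The polygon $2[A]$ and the $k$ trapezoids $[2y,2z,b+z,b+y]$ have disjoint interiors and vertices in $A+B$. Each trapezoid also contains $y+z$, so it contributes at least three triangles. By (T2) and Lemma~\ref{ineq},
$$
\tr(A+B)\geq\tr(A+A)+3k\geq4\,\tr(A)+3k>2\,\tr(A)+2\,\tr(B),
$$
which implies \eqref{BM}. \qed

\section{Proof of Theorem~\ref{triangle}}

Let $A$ and $B$ be nonempty, with at least one of them two dimensional, and put $A*B=(A\times\{0\})\cup(B\times\{1\})\subset\R^3$. In a triangulation with vertex set $A*B$, call a tetrahedron \emph{mixed} if it has two vertices at each of the two heights. Let $\mu(A,B)=\mu(B,A)$ be the largest possible number of mixed tetrahedra.

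If both sets are two dimensional, such a triangulation restricts to triangulations $T_A$ and $T_B$. A simplex with bottom face $F$ and top face $G$ meets the plane at height $\frac12$ in $\frac12(F+G)$, and every triangle of $T_A$ or $T_B$ lies in exactly one tetrahedron. So the sums $F+G$ form a mixed subdivision, whose parallelograms come from the mixed tetrahedra. This is the Cayley trick (see \cite{HRS00} or \cite[Section 9.2]{LRS10}). To verify Conjecture~\ref{mixed} for $A$ and $B$, it is therefore enough to show that $\mu(A,B)^2\geq\tr(A)\,\tr(B)$.

We say that a point $a$ sets a \emph{record} over $A$ in direction $u$ if $\langle a,u\rangle>\langle a',u\rangle$ for all $a'\in A$.

\begin{lemma}
\label{record}
Let $A$ be nonempty, $B$ two dimensional and $a\notin A$. If $a$ sets a record over $A$ for the exterior normals of $r\geq0$ boundary edges of $B$, then
$$
\mu(A\cup\{a\},B)\geq\mu(A,B)+r.
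$$
\end{lemma}

\proof We insert $c=(a,0)$ into an optimal triangulation of $A*B$ in the standard way (see \cite{LRS10}). If $a\in[A]$, then $r=0$. Replace each tetrahedron containing $c$ by the cones from $c$ over its facets that miss $c$. A mixed tetrahedron either survives or splits into two mixed ones.

If $a\notin[A]$, keep all tetrahedra and add the cones from $c$ over the boundary triangles visible from $c$. Let $f$ be one of the $r$ edges, with exterior normal $u$. The faces of $[A]$ and $[B]$ in direction $u$ span a facet of $[A*B]$, which is visible from $c$ because $a$ sets a record. The triangle in this facet with side $f\times\{1\}$ has its third vertex at height $0$. The cone over it is a new mixed tetrahedron with top edge $f$. \qed

Now let $|B|=3$. After an affine map, $B=\{(0,0),(1,0),(0,1)\}$, with exterior normals $(-1,0)$, $(0,-1)$ and $(1,1)$. Set $\mu=\mu(A,B)$. By Lemma~\ref{record}, in any ordering of $A$, the points after the first set at most $\mu$ records in these three directions altogether.

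Split $A$ into vertical columns $A_0,\ldots,A_k$ from left to right. For a fixed $i$, list $A_i$ from top to bottom, then $A_{i-1},\ldots,A_0$, and then the rest of $A$. (This ordering imitates the horizontal-vertical paths of \cite{BMRSS}.) It yields $|A_i|-1$ records in direction $(0,-1)$ and $i$ records in direction $(-1,0)$, so
\begin{equation}
\label{column}
|A_i|-1\leq\mu-i.
\end{equation}
There is a further record, and \eqref{column} is strict, unless the top point of $A_i$ is extreme in $A$ in direction $(1,1)$ and its bottom point is extreme in direction $(0,-1)$. In that event both points lie on $\partial[A]$. They are distinct if $i<k$, since a point extreme in both directions is also extreme in direction $(1,0)$.

Give the points of $A$ weight $1$ on $\partial[A]$ and weight $2$ elsewhere. By the above, $A_i$ has weight at most $2(\mu-i)$ for $0<i<k$. The columns $A_0$ and $A_k$ lie on $\partial[A]$, so their weights are at most $\mu+1$ and $\mu-k+1$. The total weight is $\tr(A)+2$ by \eqref{euler}, and therefore
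$$
\tr(A)\leq\mu+(\mu-k)+2\sum_{i=1}^{k-1}(\mu-i)=2k\mu-k^2\leq\mu^2.
$$
As $\tr(B)=1$, the proof is complete. \qed

\section{Proof of Theorem~\ref{convex}}

By Theorem~\ref{triangle} we may assume that $|A|\geq|B|\geq4$. Since $\tr(A)=|A|-2$ and $\tr(B)=|B|-2$, the inequality between the arithmetic and geometric means reduces the theorem to
\begin{equation}
\label{linear}
2\mu(A,B)\geq|A|+|B|-4.
\end{equation}
We prove this by induction on $|B|$.

If $|B|=4$, choose $p,q\in B$ such that the line $pq$ strictly separates the other two points. Suppose that $s$ of the $|A|$ boundary edges of $A$ are parallel to $pq$. After exchanging $p$ and $q$ if necessary, $q$ sets a record over $\{p\}$ for at least half of the other edges. For each of the $s$ parallel edges, one of the two remaining points of $B$ then sets a record. Lemma~\ref{record}, with the roles of $A$ and $B$ reversed, gives $\mu(A,B)\geq\frac12(|A|-s)+s\geq\frac12|A|$.

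Now let $|B|\geq5$. For a vertex $a$ of $[A]$, the unit vectors for which $a$ sets a record over $A'=A\setminus\{a\}$ form an open arc $N(a)$ shorter than a half circle. Define $B'$ and $N(b)$ in the same way for a vertex $b$ of $[B]$. At most one $a$ makes $A'$ collinear, and at most one $b$ makes $B'$ collinear. A generic direction outside the corresponding arcs therefore selects vertices $a$ and $b$ such that $N(a)\cap N(b)\neq\emptyset$ and $A',B'$ are two dimensional.

If $N(a)$ contains the exterior normal of a side of $[B]$, then Lemma~\ref{record} gives
$$
\mu(A,B)\geq\mu(A',B)+1\geq\mu(A',B')+1.
$$
Otherwise $N(a)$ avoids the endpoints of $N(b)$, so $N(a)\subset N(b)$. Some boundary edge of $A'$ is visible from $a$. Its exterior normal lies in $N(a)$, hence in $N(b)$, and Lemma~\ref{record} gives
$$
\mu(A,B)\geq\mu(A',B)\geq\mu(A',B')+1.
$$
Since $A'\subset\partial[A']$ and $B'\subset\partial[B']$, in both cases \eqref{linear} follows by induction. \qed

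\end{document}
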